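# Polishable subgroups of a fixed Polish group, and a negative answer to a question of Farah and Solecki

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupini determined the possible Borel classes of Polishable subgroups. We show that every class in his list occurs in every uncountable Polish group that is abelian, solvable or locally compact. This fails for general Polish groups: we construct an uncountable Polish group all of whose Polishable subgroups are $\mathbf\Pi^0_3$. This answers a 2006 question of Farah and Solecki negatively. The bound $\mathbf\Pi^0_3$ is optimal.

## 1. Introduction

A subgroup $H$ of a Polish group $G$ is *Polishable* if it is the image of a continuous homomorphism from a Polish group. It then has a unique Polish group topology refining the induced one. It has *class* $\mathbf\Gamma$ if $H\in\mathbf\Gamma$ and $G\setminus H\notin\mathbf\Gamma$. We write $D(\mathbf\Pi^0_\beta)$ for the differences of two $\mathbf\Pi^0_\beta$ sets, or equivalently of two $\mathbf\Sigma^0_\beta$ sets.

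**Known results.** Solecki [So] attached a countable ordinal rank to each Polishable subgroup, and Farah and Solecki [FS] related it to Borel complexity. In particular, the rank is at most $1$ exactly when the subgroup is $\mathbf\Pi^0_3$. Refining this and [HKL], Lupini [L, Theorem 1.1] proved that the classes of nonopen Polishable subgroups form the list

$$\mathcal L:\qquad \mathbf\Pi^0_1;\qquad \mathbf\Pi^0_\mu\ \ (\mu<\omega_1\text{ a limit});\qquad \mathbf\Sigma^0_{\alpha+1},\ \ D(\mathbf\Pi^0_{\alpha+1}),\ \ \mathbf\Pi^0_{\alpha+2}\ \ (1\le\alpha<\omega_1).$$

The class determines the rank. For a fixed ambient group, the best previous results are these.

* Every class in $\mathcal L$ occurs in every infinite-dimensional separable Banach space. This is proved in [L], building on work of Saint Raymond and of Banakh, Dobrowolski and Plichko.
* Every class *other than* $\mathbf\Sigma^0_{\alpha+2}$, $\alpha\ge1$, is realized in [L] in $\mathbb Z^{\mathbb N}$, and more generally in the countable power of any nontrivial Polish group.
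* Every rank occurs in every uncountable abelian Polish group (Hjorth [Hj]).

Farah and Solecki asked whether every uncountable Polish group has Polishable subgroups of every rank [FS, Question 6.1]. The November 2026 version of [L] leaves this open, and I know of no later solution.

**New results.** The first removes the exception for $\mathbb Z^{\mathbb N}$ in Lupini's theorem, and strengthens Hjorth's theorem from ranks to exact classes.

**Theorem A.** *Let $G$ be a Polish group such that either*

*(a) some closed subgroup of $G$ has an uncountable abelian Polish quotient, or*

*(b) some sequence converging to $1$ in $G$ freely generates a free group.*

*Then every class in $\mathcal L$ is the class of a Polishable subgroup of $G$.*

Condition (a) holds for uncountable solvable groups, by considering the closed derived series. It also holds for uncountable locally compact groups. Indeed, such a group has a nontrivial one-parameter subgroup or an infinite compact subgroup, and infinite compact groups have infinite abelian subgroups [Z]. By Baire category, (b) holds if $G$ is nondiscrete and no nontrivial word vanishes on a nonempty open subset of any $G^n$.

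**Theorem B.** *There is an uncountable Polish group in which every Polishable subgroup is $\mathbf\Pi^0_3$, that is, has rank at most $1$. It is an inverse limit of countable discrete groups.*

**Theorem C.** *Every uncountable Polish group has Polishable subgroups of classes $\mathbf\Pi^0_1$, $\mathbf\Sigma^0_2$ and $\mathbf\Pi^0_3$.*

Thus the ranks that occur in every uncountable Polish group are exactly $0$ and $1$. The only class for which we do not decide the corresponding question is $D(\mathbf\Pi^0_2)$.

Sections 2 and 3 prove Theorems A and C. They use a bounded-variation version of the iterated-limit groups of [HKL, L], and rapidly decreasing sequences in the spirit of [Hj]. Sections 4–6 prove Theorem B. Imposing laws by iterated small cancellation goes back to Novikov–Adian and Ol'shanskii [O]. We use the geometric framework of Delzant–Gromov [DG] and Coulon [C1, C2].

## 2. Models for all classes

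Let $C$ be $\mathbb Z$ or $\mathbb Z/p$, with the discrete topology. For countable $I$, call $H\subseteq C^I$ *$\mathbf\Gamma$-hard* if every $\mathbf\Gamma$ subset of $2^{\mathbb N}$ equals $f^{-1}(H)$ for some continuous $f:2^{\mathbb N}\to\{0,1\}^I$.

**Proposition 2.1.** *For each $\mathbf\Gamma\in\mathcal L\setminus\{\mathbf\Pi^0_1\}$ there is a $\mathbf\Gamma$-hard Polishable subgroup $H\in\mathbf\Gamma$ of $C^{\mathbb N}$ containing all finitely supported sequences. If $\mathbf\Gamma=D(\mathbf\Pi^0_\beta)$, there is also a subgroup $H^+\supseteq H$ such that $H^+$ and $H^+\setminus H$ are $\mathbf\Sigma^0_\beta$.*

*Proof.* Polishability is preserved by countable products and intersections, and by images and preimages under continuous homomorphisms. We also use weighted sums. If $P_i$ are abelian Polish groups with continuous group seminorms, then
$$\Big\{x\in\prod_iP_i:\ \sum_i2^{-i}\|x_i\|<\infty\Big\}$$
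is Polish in the topology generated by this seminorm and the product topology. It is complete by Fatou's lemma, and finitely supported sequences are dense in it.

We define index sets $I_\alpha$, subgroups $B_\alpha\le C^{I_\alpha}$, seminorms on them, and homomorphisms $\nu:B_\alpha\to C$. Let $I_0$ be a point, $B_0=C$, $\|\cdot\|=0$ and $\nu=\mathrm{id}$. For $\alpha\ge1$, fix a nondecreasing sequence $(\alpha_i)_{i\ge1}$ below $\alpha$ with $\sup_i(\alpha_i+1)=\alpha$, and put $I_\alpha=\bigsqcup_iI_{\alpha_i}$. For $x=(x_i)\in\prod_iB_{\alpha_i}$ set
$$\|x\|=\tfrac12\#\{i:\nu(x_i)\ne\nu(x_{i+1})\}+\tfrac12\sum_i2^{-i}\|x_i\|,$$
and set $\|x\|=\infty$ for all other $x$. Let $B_\alpha=\{x:\|x\|<\infty\}$, and let $\nu(x)$ be the eventual value of $\nu(x_i)$. For $\alpha\ge1$, all finitely supported elements lie in $Z_\alpha=\ker\nu$.

Let $\mathbf\Sigma^0_0=\mathbf\Pi^0_0$ denote the clopen sets. We prove three statements by induction on $\alpha$.

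(i) *$B_\alpha$ is Polishable, and $\|\cdot\|$ and $\nu$ are continuous in its Polish topology.* The map $x\mapsto(\nu(x_i))_i$ is a continuous homomorphism from the weighted sum of the $B_{\alpha_i}$ to $C^{\mathbb N}$. The group $B_\alpha$ is the preimage of the countable group of eventually constant sequences. Make the latter discrete and use the graph topology.

(ii) *The sets $\{\|x\|\le r\}$ are $\mathbf\Pi^0_\alpha$, and $B_\alpha$ and the fibers of $\nu$ are $\mathbf\Sigma^0_{\alpha+1}$, in $C^{I_\alpha}$.* The inequality $\|x\|>r$ holds exactly when it is witnessed by finitely many conditions of the forms "$\|x_i\|>q$", with $q$ rational, and "$x_i\in\nu^{-1}(c)$". These conditions are $\mathbf\Sigma^0_\alpha$. For $x\in B_\alpha$, we have $\nu(x)=c$ exactly when $x_i\notin\bigcup_{c'\ne c}\nu^{-1}(c')$ for all large $i$. This condition is $\mathbf\Sigma^0_{\alpha+1}$.

(iii) *For each $A\subseteq2^{\mathbb N}$ in $\mathbf\Sigma^0_\alpha\cup\mathbf\Pi^0_\alpha$ there is a continuous $f_A:2^{\mathbb N}\to\{0,1\}^{I_\alpha}$ with $\|f_A(a)\|\le1$ and $\nu(f_A(a))=1_A(a)$.* The constant $\mathbf 1$ has seminorm $0$ and $\nu(\mathbf 1)=1$, so $x\mapsto\mathbf1-x$ handles complements. If $A\in\mathbf\Sigma^0_\alpha$, write it as an increasing union of sets $A_i\in\mathbf\Pi^0_{\alpha_i}$ and take $f_A=(f_{A_i})_i$. The values $\nu(f_{A_i}(a))$ change at most once.

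Now fix $\alpha\ge1$ and $A\in\mathbf\Sigma^0_{\alpha+1}(2^{\mathbb N})$. The complement of $A$ is a decreasing intersection of $\mathbf\Sigma^0_\alpha$ sets $A_n$. Each $A_n$ is a disjoint union of sets $P_{n,k}\in\bigcup_{\beta<\alpha}\mathbf\Pi^0_\beta$ [K, §22]. So $a\in A$ exactly when $a$ lies in only finitely many $P_{n,k}$. Place the maps $f_{P_{n,k}}$ at distinct even positions $i$ with $\alpha_i$ large enough, and put $0$ at all other positions. The resulting map sends $A$ into $Z_\alpha$ and its complement outside $B_\alpha$.

Hence $Z_\alpha$ is a model for $\mathbf\Sigma^0_{\alpha+1}$. It follows that $Z_\alpha^{\mathbb N}$ is a model for $\mathbf\Pi^0_{\alpha+2}$, and that $\prod_{1\le\alpha<\mu}Z_\alpha$ is a model for $\mathbf\Pi^0_\mu$.

Finally, put
$$H^+=\Big\{(x_n)\in B_\alpha^{\mathbb N}:\sum_n2^{-n}\|x_n\|<\infty\Big\},\qquad H=H^+\cap Z_\alpha^{\mathbb N}.$$
Then $H$ is Polishable, and $H^+$ and $H^+\setminus H$ are $\mathbf\Sigma^0_{\alpha+1}$ by the argument for (ii). Given $A,A'\in\mathbf\Sigma^0_{\alpha+1}$, let $f$ reduce $A$ to $Z_\alpha$, and write $A'=\bigcup_{n\ge2}P_n$ with $P_n\in\mathbf\Pi^0_\alpha$. Then $(f,f_{P_2},f_{P_3},\dots)$ reduces $A\setminus A'$ to $H$. ∎

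## 3. Proofs of Theorems A and C

Let $F_n$ be free on $x_1,\dots,x_n$, and let $\hat F=\varprojlim F_n$, where each bonding map kills the last generator. Put
$$\Lambda=\Big\{w=(w_n)\in\hat F:\ \|w\|=\sum_n2^{-n}|w_n|<\infty\Big\}.$$
The left-invariant metric $\|v^{-1}w\|$ is complete, and $\bigcup_nF_n$ is dense. If $w_k=1$, then $\|vwv^{-1}\|\le\|w\|+2\sum_{n>k}2^{-n}|v_n|$, so conjugations are continuous. Hence $\Lambda$ is a Polish group. Its balls $\Lambda_r=\{\|w\|\le r\}$ are compact in the topology of $\hat F$, and we give them that topology.

Let $G$ be an uncountable Polish group with a complete metric $d$. Recursively choose $g_n\ne1$ and $0<\varepsilon_n\le\varepsilon_{n-1}/2$ such that:

* if $w\in F_n$, $|w|\le4^n$ and $w(g_1,\dots,g_n)\ne1$, then $d(w(g_1,\dots,g_n),1)>2\varepsilon_n$;
* if $w\in F_{n+1}$ and $|w|\le4^{n+1}$, then $d(w(g_1,\dots,g_{n+1}),w(g_1,\dots,g_n,1))\le\varepsilon_n$.

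Any $g_{n+1}\ne1$ close enough to $1$ will do.

Put $\varphi_n(w)=w_n(g_1,\dots,g_n)$. On $\Lambda_r$ we have $|w_n|\le4^n$ once $2^n\ge r$. So $\varphi_n$ converges uniformly on $\Lambda_r$, with error at most $2\varepsilon_n$ for these $n$. The limit $\varphi:\Lambda\to G$ is a homomorphism that is continuous on each $\Lambda_r$, and hence on $\Lambda$. Moreover,
$$\varphi(w)=1\quad\Longleftrightarrow\quad\varphi_n(w)=1\text{ for all large }n.\tag{3.1}$$
For $a\in\{0,1\}^{\mathbb N}$ let $w_a=x_1^{a_1}x_2^{a_2}\cdots\in\Lambda_2$. The map $j(a)=\varphi(w_a)$ is continuous. In both theorems, the trivial subgroup gives the class $\mathbf\Pi^0_1$.

**Proof of Theorem A.** We first arrange, for a suitable $C$, the following condition:

(∗) If $w\in F_n$, $|w|\le4^n$ and $w(g_1,\dots,g_n)=1$, then the exponent sum $k$ of $x_n$ in $w$ is zero in $C$.

In case (b), take a subsequence of the given sequence and $C=\mathbb Z$.

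In case (a), let $q:G_0\to A$ be the quotient map. It is open, so we may take $q(g_n)$ to be any sufficiently small nonzero element of $A$. If this element is small enough, the relation in (∗) forces $kq(g_n)=0$, since the other terms have only finitely many possible sums.

If every neighborhood of $0$ in $A$ contains elements of arbitrarily large or infinite order, take $q(g_n)$ of order greater than $4^n$, and $C=\mathbb Z$. Otherwise $A[m]=\{a:ma=0\}$ is open, hence uncountable, for some $m\geq1$. Then $A[p]$ is uncountable, hence nondiscrete, for some prime $p\mid m$. Take $q(g_n)$ of order $p$, and $C=\mathbb Z/p$.

Let $e:\Lambda\to C^{\mathbb N}$ be the homomorphism whose $n$-th coordinate is the exponent sum of $x_n$ in $w_n$. Suppose $S\subseteq C^{\mathbb N}$ is invariant under finite changes, and put $S'=\varphi(e^{-1}(S))$. By (3.1) and (∗),
$$\varphi^{-1}(S')=e^{-1}(S),\qquad j^{-1}(S')=S\cap\{0,1\}^{\mathbb N}.$$

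By a theorem of Saint Raymond [K, 24.20], a set is $\mathbf\Sigma^0_\beta$ if its preimage under a continuous surjection of compact metrizable spaces is $\mathbf\Sigma^0_\beta$. Apply this to the maps $\Lambda_r\to\varphi(\Lambda_r)$ and take the union over $r\in\mathbb N$. For $\beta\ge2$, we get that $S\in\mathbf\Sigma^0_\beta$ implies $S'\in\mathbf\Sigma^0_\beta(G)$.

Let $H$ be the model for $\mathbf\Gamma$ from Proposition 2.1. Then $H'$ is Polishable, and it belongs to $\mathbf\Gamma$:

* For additive classes, this was just shown.
* For $\mathbf\Pi^0_\beta$ with $\beta\ge3$, use $H'=\varphi(\Lambda)\setminus(C^{\mathbb N}\setminus H)'$ and the $\sigma$-compactness of $\varphi(\Lambda)$.
* For difference classes, use $H'=(H^+)'\setminus(H^+\setminus H)'$.

Composing with $j$ reduces every $\mathbf\Gamma$ subset of $2^{\mathbb N}$ to $H'$. So $H'$ has class $\mathbf\Gamma$. ∎

**Proof of Theorem C.** Partition $\mathbb N$ into infinite sets $S_i$, $i\in\mathbb N$. With $\varphi_0=1$, put
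$$P_{i,k}=\{w\in\Lambda:\varphi_n(w)=\varphi_{n-1}(w)\text{ for all }n\in S_i\text{ with }n>k\}.$$
These are closed subgroups of $\Lambda$, and $P_{i,k}$ is open in $P_{i,k+1}$. So $P_i=\bigcup_kP_{i,k}$ is Polishable: declare every $P_{i,k}$ open. Each $P_{i,k}\cap\Lambda_r$ is compact, so $H_i=\varphi(P_i)$ is a $\sigma$-compact Polishable subgroup.

By (3.1), $\ker\varphi\subseteq P_i$. Hence $j(a)\in H_i$ exactly when $a$ has finite support on $S_i$. This condition is $\mathbf\Sigma^0_2$-complete, and its conjunction over all $i$ is $\mathbf\Pi^0_3$-complete [K, §23.A]. So $H_1$ has class $\mathbf\Sigma^0_2$, and $\bigcap_iH_i$ has class $\mathbf\Pi^0_3$. ∎

## 4. The counterexample

We build a group in which every small element $z$ can be recovered, by one fixed word, from a noncommuting pair and its conjugate by $z$. For $W\in F_4$ write
$$R(u_1,u_2,z)=z^{-1}\,W(u_1,u_2,zu_1z^{-1},zu_2z^{-1}).$$

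**Theorem D.** *There is a word $W\in[F_4,F_4]$ with the following property. For every countable group $Q$ there are a countable torsion-free group $\Gamma$ and a noninjective epimorphism $\pi:\Gamma\to Q$ such that:*

1. *any two commuting elements of $\Gamma$ generate a cyclic group;*
2. *if $[u_1,u_2]\ne1$ and $R(u_1,u_2,z)\in\ker\pi$, then $R(u_1,u_2,z)=1$.*

**Proof of Theorem B from Theorem D.** Start with $G_0=1$ and apply Theorem D repeatedly to obtain maps $G_{n+1}\to G_n$. The Polish group $G=\varprojlim G_n$ is uncountable. Let $N_n=\ker(G\to G_n)$.

Centralizers of nontrivial elements of $G$ are countable. Indeed, let $g\notin N_n$ commute with $h\in N_n$. For $k\ge n$, their images generate a cyclic subgroup of $G_k$. This subgroup maps nontrivially, hence injectively, to the torsion-free group $G_n$. So $h=1$, and the centralizer of $g$ embeds in $G_n$.

Every $G_n$ satisfies the law $R(u_1,u_2,1)=1$. For commuting pairs this holds because $W\in[F_4,F_4]$. For other pairs it follows from (2) by induction on $n$. Now suppose $[u_1,u_2]\notin N_n$ and $z\in N_n$. Then $R(u_1,u_2,z)$ is trivial in $G_n$, and by (2) it is trivial in every later $G_k$. Therefore
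$$z=W(u_1,u_2,zu_1z^{-1},zu_2z^{-1})\qquad\text{whenever }[u_1,u_2]\notin N_n\text{ and }z\in N_n.\tag{4.1}$$

Let $H\le G$ be Polishable. We may assume it is uncountable. Then every identity neighborhood in the Polish topology of $H$ is uncountable, so it contains a noncommuting pair.

Let $V$ be a symmetric identity neighborhood of $H$, let $\overline V$ be its closure in $G$, and let $y\in\overline V\cap H$. Choose noncommuting $u_1,u_2\in V\cap y^{-1}Vy$, and $n$ with $[u_1,u_2]\notin N_n$. Choose $x\in V$ such that $z=x^{-1}y\in N_n$. Then
$$zu_iz^{-1}=x^{-1}(yu_iy^{-1})x\in V^3.$$
By (4.1), $y=xz\in V^{3|W|+1}$. We have shown that
$$\overline V\cap H\subseteq V^{3|W|+1}.\tag{4.2}$$

By [So, Lemma 2.3] (see also [L, §4]), $H$ lies in a $\mathbf\Pi^0_3$ Polishable subgroup $S$ of $G$ with two properties: $H$ is dense in the Polish topology of $S$, and the sets $\overline V\cap S$ form an identity neighborhood basis of $S$. By (4.2), the topology that $S$ induces on $H$ is the Polish topology of $H$. So $H$ is closed in $S$, and $H=S$ is $\mathbf\Pi^0_3$. ∎

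## 5. Geometric tools

Spaces are $\delta$-hyperbolic length spaces, and actions are isometric. A *segment* is a path whose length exceeds the distance between its ends by at most $\delta$. Write $|g|_x=d(x,gx)$ and $\ell(g)=\lim_n|g^n|_x/n$. An element is *loxodromic* if $\ell(g)>0$, and *elliptic* if it has bounded orbits. The $r$-neighborhood of $Y$ is $Y^{+r}$. All constants implied by $O(\cdot)$ are absolute.

### Standard facts

See [CDP] and [C1, §2]. Statements for geodesic spaces extend to length spaces by [DGO, Lemma 5.34].

**(H1)** Let $r=\max(|g|_x,|g|_y)$. Then $g$ moves each point of a segment $[x,y]$ by at most $r+O(\delta)$. At distance more than $r+O(\delta)$ from the ends, $g$ acts on $[x,y]$, up to $O(\delta)$, as a translation by at most $\min(|g|_x,|g|_y)$. The midpoint $w$ of $[x,gx]$ satisfies $|g|_w\le\ell(g)+O(\delta)$.

**(H2)** A group with bounded orbits has an orbit of diameter $O(\delta)$. If $S$ is finite and all elements of $S\cup S^2$ are elliptic, then some point is moved by $O(\delta)$ by every element of $S$ [BF, Theorem 1.4].

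**(H3)** A loxodromic $g$ has an *axis* $Y_g$, called its cylinder in [C1]. This is a strongly quasiconvex $O(\delta)$-thickening of a line. It depends only, and equivariantly, on the pair of fixed points of $g$ at infinity. We have $|g|_x\le\ell(g)+2d(x,Y_g)+O(\delta)$, with equality up to $O(\delta)$ when $\ell(g)/\delta$ exceeds an absolute constant.

**(H4)** Let $J\ge\delta$, and let $\rho/J$ exceed a suitable absolute constant. Suppose a sequence $(w_i)_{i\in\mathbb Z}$ has $d(w_i,w_{i+1})\ge\rho$ and Gromov products $(w_{i-1}|w_{i+1})_{w_i}\le J$. Then $d(w_i,w_j)\ge(\rho-O(J))|i-j|$. Each finite part of the broken line through the $w_i$ is at Hausdorff distance $O(J)$ from a segment with the same ends. If $g$ shifts the sequence nontrivially, the broken line is at Hausdorff distance $O(J)$ from $Y_g$.

**(H5)** An action is *$(L,N)$-acylindrical* if, for any two points at distance at least $L$, at most $N$ elements move both by at most $100\delta$. In that case:

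* For $r\ge\delta$, only $O(Nr/\delta)$ elements move both of two given points by at most $r$, provided their distance exceeds a suitable absolute multiple of $L+r$ [DGO, Proposition 5.31].
* Every element is elliptic or loxodromic. On loxodromics, $\ell$ has a positive lower bound depending only on $\delta,L,N$ [B, Lemma 2.2].
* The stabilizer $E(g)$ of $Y_g$ is virtually cyclic [DGO, Lemma 6.5]. In a torsion-free group it is therefore infinite cyclic, and it equals the centralizer of $g$.

The point of the next lemma is that only its additive constant depends on $L$ and $N$. Similar estimates appear in [C2].

**Lemma 5.1.** *There is $c=c(\delta,L,N)$ such that the following hold for every $(L,N)$-acylindrical action of a torsion-free group.*

*(a) If $g$ is loxodromic, then $d(x,Y_g)\le|g|_x+c$.*

*(b) If $g\ne1$ is elliptic, then $d(x,y)\le|g|_x+|g|_y+c$. In particular, every element commuting with $g$ moves $x$ by at most $2|g|_x+c$.*

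*(c) If noncommuting elements $g,h$ move both $x$ and $y$ by at most $r$, then $d(x,y)\le100r+c$.*

*Proof.* In (a) and (b), let $w$ be the midpoint of $[x,gx]$.

(a) By (H5), there is $k=k(\delta,L,N)$ such that the equality case of (H3) applies to $g^k$. Then
$$k\ell(g)+2d(w,Y_g)-O(\delta)\le|g^k|_w\le k\ell(g)+O(k\delta).$$
This bounds $d(w,Y_g)$.

(b) Choose $o$ such that $\langle g\rangle o$ has diameter $O(\delta)$. The distinct elements $g,\dots,g^n$ move $w$ by $O(n\delta)$. By (H1), they move by only $O(\delta)$ the points of $[o,w]$ farther than $O(n\delta)$ from its ends. Take $n$ to be a large multiple of $N$. Then (H5) bounds $d(o,w)$. The same argument applies to $y$. For the last assertion, take $y$ to be the image of $x$ under the commuting element.

(c) Suppose $d(x,y)>100r+c$, with $c$ large, and put $k=[g,h]$. By (H1), the elements $k$, $gkg^{-1}$ and $hkh^{-1}$ all move by $O(\delta)$ two points at distance at least $c-O(\delta)$. By (b), $k$ is loxodromic.

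Let $k'$ be either conjugate. If $Y_{k'}\ne Y_k$, then $\langle k\rangle\cap\langle k'\rangle=1$. So the $n^2$ elements $k^ik'^j$, $0\le i,j<n$, are distinct, and they move both points by $O(n\delta)$. This contradicts the linear bound in (H5) when $n/N$, and then $c$, are large. Hence $g$ and $h$ lie in the cyclic group $E(k)$, a contradiction. ∎

### Cone-offs and small cancellation

Let $\Gamma$ act on $X$. Let $\mathcal Q$ be a $\Gamma$-invariant family of pairs $(H,Y)$, where $Y\subseteq X$ is strongly quasiconvex and $H\le\operatorname{Stab}(Y)$. Let $K$ be the normal subgroup generated by the groups $H$.

The *cone-off* $(\dot X,\dot d)$ is obtained by attaching a hyperbolic cone of radius $\rho$ along each $Y$. We use the following elementary properties [C1, C2]. The set $\dot X\setminus X$ is the disjoint union of the open $\rho$-balls about the apices, and distinct apices are at least $2\rho$ apart. Each apex is at distance $\rho$ from every point of its set $Y$. A point at distance $t<\rho$ from that apex is within $\rho-t$ of $Y$. For $x,y\in X$,
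$$\dot d(x,y)\le d(x,y),\qquad \dot d(x,y)<2\rho\ \Longrightarrow\ d(x,y)\le\pi\sinh\big(\dot d(x,y)/2\big).\tag{5.1}$$

**Small cancellation theorem** ([DG]; [C2, Theorem 5.2 and Proposition 5.4]; in this form, [CS, Theorem A.3]). *There are absolute constants $0<\delta_0,\Delta_0\le1\le\delta_1,\rho_0$ with the following property. Suppose the action is nonelementary, $\delta\le\delta_0$, $\rho\ge\rho_0$, and:*

* *$\operatorname{diam}(Y^{+5\delta}\cap Y'^{+5\delta})\le\Delta_0$ for distinct $(H,Y),(H',Y')\in\mathcal Q$;*
* *$\ell(h)\ge10\pi\sinh\rho$ whenever $(H,Y)\in\mathcal Q$ and $1\ne h\in H$.*

*Then $\dot X$ and $\dot X/K$ are $\delta_1$-hyperbolic length spaces. If $x\in\dot X$ is at distance $r$ from the set of apices, then every $k\in K\setminus\{1\}$ moves $x$ by at least $\min(2r,\rho/5)$.*

For empty $\mathcal Q$ the conclusion is trivial. Otherwise we apply the theorem only to acylindrical actions of nonabelian torsion-free groups containing a loxodromic. Such actions are nonelementary.

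Fix $D=\pi\sinh(C_0\delta_1)$, where the absolute constant $C_0$ is large enough for the finitely many $O(\delta_1)$ estimates below. For $\rho\ge D$ we have two consequences.

**(P1)** *Suppose a set $S\subseteq\Gamma$ moves a point $x\in\dot X$ by at most $r=O(\delta_1)$. Then $S$ fixes an apex, or $S$ moves some $o\in X$ by at most $D$ in $X$.*

Indeed, if $x$ is at distance less than $\rho-r/2$ from an apex, then $S$ fixes that apex. Otherwise $x$ is within $r/2$ of $X$, and (5.1) applies.

**(P2)** *If $\dot d(x,y)\ge T+4\rho$, there are $x',y'\in X$ with $\dot d(x',y')\ge T$ such that every element moving $x,y$ by at most $100\delta_1$ moves $x',y'$ by at most $D$ in $X$.*

Take the first and last points of $X$ on a segment $[x,y]$, and use (H1) and (5.1).

## 6. Proof of Theorem D

### 6.1. The word

Let $\mathcal A=\{a_i,a_{ij}:1\le i,j\le4\}$, an alphabet of 20 symbols. For $(s,t,\tau)\in\mathcal A^3$, the corresponding *block* is
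$$s^*\,t\,s^*\,t\,s^*\,t\,s^*\,\tau\,s^*\,t\,s^*.$$
A *round* is the product of all blocks in a fixed order. Let $U$ be the product of $m$ rounds, with the $j$-th star replaced by $M^j$. The integers $m$ and $M$ are chosen below. The *factors* of $U$ are its single symbols $t,\tau$ and its powers $s^{M^j}$. The power $s^{M^j}$ has *index* $j$.

Given $y_1,\dots,y_4$, put $\psi(a_i)=y_i$, $\psi(a_{ij})=y_iy_j$, and $\psi^-(a)=\psi(a)^{-1}$ for $a\in\mathcal A$. Define
$$W(y_1,\dots,y_4)=U(\psi)\,U(\psi^-).$$
All exponent sums vanish, so $W\in[F_4,F_4]$.

For a triple $\theta=(u_1,u_2,z)$, let $\psi_\theta$ be the assignment given by $(u_1,u_2,zu_1z^{-1},zu_2z^{-1})$. Its 20 values are the *letters* of $\theta$.

### 6.2. The induction

Given an epimorphism $\pi:\Gamma\to Q$, call $\theta$ *pending* if $[u_1,u_2]\ne1$ and $R(\theta)\in\ker\pi\setminus\{1\}$. A *stage* consists of such a $\pi$ and an action of $\Gamma$ on a space $X$, satisfying:

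* **(S1)** $X$ is $\delta_1$-hyperbolic, and the action is $(L_2,N_2)$-acylindrical.
* **(S2)** $\Gamma$ is torsion-free, and centralizers of nontrivial elements are cyclic.
* **(S3)** Every pending triple has a loxodromic letter.

The constants are chosen in the following order. Each depends only on earlier ones.

1. A small $\varepsilon\le\delta_0$; then $b=22\cdot20^3+1$ and $J=200bD$; then $\rho\ge\rho_0$ with $\rho/J$ large.
2. The constants $L_1,N_1$ of Lemma 6.2 and $\Delta$ of Lemma 6.3.
3. $\kappa=\min(\delta_0/\delta_1,\Delta_0/\Delta)$, and $m\ge3$ with $\kappa m\rho\ge10\pi\sinh\rho$.
4. The constants $L_2,N_2$ obtained in §6.5.
5. $\lambda\le1/2$ with $200\lambda\delta_1\le\varepsilon$ and $\lambda c(\delta_1,L_2,N_2)\le\varepsilon$; then $\eta>0$ such that $\lambda\ell(g)\ge\eta$ for every loxodromic of every stage.
6. $M$, large in terms of all of these.

**Proposition 6.1.** *From a stage with a pending triple one obtains a new stage, whose group $\bar\Gamma$ is a quotient of $\Gamma$ through which $\pi$ factors. Moreover, $\ell(\bar g)\le\ell(g)/2$ for all $g$, and every $g\ne1$ with $\ell(g)\le200\delta_1$ has nontrivial image.*

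**Proof of Theorem D from Proposition 6.1.** Take a countable free group mapping onto $Q$, with one free generator $g_0$ in the kernel. Its action on its Cayley tree, with edges of length $200\delta_1$, is a stage. Iterate the proposition, stopping if no pending triple remains. Let $\Gamma$ be the direct limit.

By (S2), $\Gamma$ is torsion-free and satisfies (1). The element $g_0$ survives every step, so $\pi$ is not injective. A pending triple of $\Gamma$ would lift to a triple that is pending at every stage. The stable lengths of its letters would tend to $0$. This contradicts (S3) and the uniform lower bound in (H5). So (2) holds. ∎

The rest of the paper proves Proposition 6.1.

### 6.3. Coning off the short axes

Rescale $X$ by $\lambda$, and keep the name $X$. Now $\delta\le\varepsilon$, Lemma 5.1 holds with $c\le\varepsilon\le1$, and loxodromics have $\ell\ge\eta$.

Consider the axes $Y_g$ with $0<\ell(g)\le\varepsilon$. By (H3) and Lemma 5.1(c), two distinct such axes satisfy
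$$\operatorname{diam}(Y^{+r}\cap Y'^{+r})=O(r+\varepsilon).\tag{6.1}$$
For $\varepsilon$ small, the small cancellation theorem therefore applies to these axes with trivial groups $H$. Their cone-off $\dot X$ is $\delta_1$-hyperbolic. Stabilizers of apices are cyclic, and only the identity fixes two distinct apices.

**Lemma 6.2.** *The action on $\dot X$ is $(L_1,N_1)$-acylindrical, with $L_1=7\rho$ and $N_1=2D/\varepsilon+1$.*

*Proof.* By (P2), it suffices to count the elements that move $x',y'\in X$ by at most $D$ in $X$, where $\dot d(x',y')\ge3\rho$. Let $g\ne1$ be one of them. By Lemma 5.1, $g$ is loxodromic, all the others lie in $E(g)$, and $x',y'$ are within $D+1$ of $Y_g$. If $Y_g$ were coned off, we would have $\dot d(x',y')\le2\rho+2D+2<3\rho$. So a generator of $E(g)$ has $\ell>\varepsilon$, and the bound follows. ∎

These constants do not depend on $L_2$ and $N_2$, which is why the order of choices in §6.2 is possible.

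### 6.4. The relators

Call a pending triple *ripe* if all its letters are elliptic on $\dot X$. We will kill $R(\theta)$ for every ripe $\theta$. Fix a ripe $\theta=(u_1,u_2,z)$, and write $R=R(\theta)$.

**A base point.** Since $u_1,u_2$ do not commute, they fix no common apex. By (H2) and (P1), all letters move some $o\in X$ by at most $D$ in $X$. Thus $u_1,u_2$ move both $o$ and $z^{-1}o$ by at most $D$. Lemma 5.1(c) gives $|z|_o\le101D$.

Call $s\in\mathcal A$ *active* if $\psi_\theta(s)$ is loxodromic on $X$. Active symbols exist by (S3). If $s$ is active, then by (H2) and (P1) its letter fixes an apex $v_s$. By Lemma 5.1(a), $o$ is within $D+1$ of the corresponding axis. By Lemma 5.1(b), all powers of the other letters move $o$ by at most $2D+1$.

**Runs.** List the factors of the bi-infinite word $\cdots RRR\cdots$, including the factors $z^{-1}$, as $(f_i)_{i\in\mathbb Z}$, with $f_1$ beginning a copy of $R$. Define prefixes by $g_0=1$ and $g_i=g_{i-1}f_i$.

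A factor $f_i$ is *active* if it comes from a starred power of an active symbol $s$. Its *apex* is then $g_{i-1}v_s=g_iv_s$. An active factor of index $j$ moves $o$ by an amount between $\eta M^j$ and $DM^j$. Every other factor moves $o$ by at most $101D$.

Ignoring the other factors, divide the active factors into maximal consecutive *runs* with a common apex. Number the runs by $k\in\mathbb Z$. Let $v_k$ be the apex of run $k$, and $Y_k\subseteq X$ the corresponding axis. Put $x_k=g_io$, where $f_i$ is the last factor of the run. The *label* of a run is the largest index in it.

Fix an active $s$, and $t\in\{a_1,a_2\}$ whose letter does not fix $v_s$. A run ends just before each displayed $t$ in each block $(s,t,\tau)$. So a run ends in every round. Hence the factors leading from $x_{k-1}$ to $x_k$ lie within two consecutive rounds, possibly together with one $z^{-1}$. There are at most $b$ of them, and their indices are distinct. For large $M$, it follows that a run of label $j$ satisfies
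$$x_{k-1},x_k\in Y_k^{+J},\qquad \tfrac12\eta M^j\le d(x_{k-1},x_k)\le JM^j.\tag{6.2}$$

Say that a run *belongs* to the copy of $U$ containing its factor of largest index. At least $m$ runs belong to each copy, and their labels strictly increase. On passing to the next copy the label drops, from an index in round $m$ to an index in round 1 or 2.

**The axis of $R$ in $\dot X$.** For large $M$, (6.2) and (5.1) give $\dot d(x_{k-1},x_k)\ge2\rho$. Also $\dot d(v_k,v_{k+1})\ge2\rho$. Consecutive terms of the sequence
$$\dots,\ x_{k-1},\ v_k,\ x_k,\ v_{k+1},\ \dots$$
are at distance between $\rho$ and $\rho+J$. So its Gromov products are at most $J$, and (H4) applies. Since $R$ shifts the sequence by at least $4m$ places,
$$\ell_{\dot X}(R)\ge m\rho.\tag{6.3}$$
Let $Y_R$ be the axis of $R$ in $\dot X$. Fact (H4) has two further consequences.

* Any apex within $O(J)$ of $Y_R$ is one of the $v_k$, since it is within $\rho+O(J)<2\rho$ of one of them.
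* For $k\ne l$, we have $v_k\ne v_l$, and $\dot d(v_k,v_l)<3\rho$ exactly when $|k-l|=1$.

**Lemma 6.3.** *There is $\Delta$, independent of $m$ and $M$, with the following property. Let $\theta,\theta'$ be ripe, with relators $R,R'$. If*
$$\operatorname{diam}\big(Y_R^{+5\delta_1}\cap Y_{R'}^{+5\delta_1}\big)>\Delta,$$
*then $\theta'=\gamma^{-1}\theta\gamma$ for some $\gamma\in\langle R\rangle$. In particular, $R'=R$.*

*Proof.* Use primes for the objects attached to $\theta'$.

*Step 1: the runs match.* Some segment of length greater than $\Delta$ lies within $O(\delta_1)$ of both axes. Take $\Delta$ to be a large multiple of $b\rho$. By (H4), this segment passes within $O(J)$ of at least $10b+2$ consecutive apices $v_k$. By the two consequences above, these are also consecutive apices $v'_l$, in the same or the reverse order.

Discard the first and last of them. If $v_k=v'_l$ is one of the rest, then by (6.1) and (6.2) the points $x_{k-1},x_k$ are within $O(J)$ of $x'_{l-1},x'_l$ in $X$, in one of the two orders. For large $M$, (6.2) forces the two runs to have the same label.

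Labels drop at most once in any three consecutive steps, and otherwise increase. So the order is not reversed. After renumbering, $v_k=v'_k$ with equal labels for $10b$ consecutive values of $k$.

*Step 2: a single conjugator.* These runs include all the runs meeting some round of $R$ that is neither first nor last in its copy of $U$. Let $\psi\in\{\psi_\theta,\psi_\theta^-\}$ be the assignment used in that copy. With $s,t$ as fixed above, consider the four displayed occurrences of $t$ in each block $(s,t,\tau)$ of this round, for all $\tau\in\mathcal A$.

Each occurrence has the form $s^{M^j}\,t\,s^{M^{j+1}}$. Its first power ends a run $k$ of label $j$. Run $k$ of $R'$ also has label $j$, so it contains an active factor of index $j$. Hence $s$ is active for $\theta'$. The next power in $R'$ is then active and has index $j+1$, so it begins run $k+1$.

All these runs of $R'$ belong to a single copy of $U$, because no label drops between them. Let $\psi'\in\{\psi_{\theta'},\psi_{\theta'}^-\}$ be its assignment. If $g,g'$ are the prefixes just before the corresponding occurrences of $t$, then
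$$gv_s=g'v'_s,\qquad g\psi(t)v_s=g'\psi'(t)v'_s.$$
So $\gamma=g^{-1}g'$ sends the pair $(v'_s,\psi'(t)v'_s)$ to the pair of distinct apices $(v_s,\psi(t)v_s)$. At most one element does this. Therefore $\gamma$ is the same for all the occurrences.

*Step 3: recovering the triple.* Put $\chi=\gamma\psi'\gamma^{-1}$. By Step 2, $\chi$ and $\psi$ agree on each subword leading from one of these occurrences of $t$ to the next. In the block $(s,t,\tau)$, these subwords are
$$ts^{M^i},\qquad ts^{M^{i+1}},\qquad ts^{M^{i+2}}\tau s^{M^{i+3}}$$
for some $i$. The first two show that $\chi(s)^n=\psi(s)^n\ne1$ for $n=M^{i+1}-M^i$. The centralizer of this element is infinite cyclic, so $\chi(s)=\psi(s)$. It follows that $\chi(t)=\psi(t)$, and then that $\chi(\tau)=\psi(\tau)$. Since $\tau$ is arbitrary, $\chi=\psi$.

The two assignments have the same sign. Indeed, a positive assignment satisfies $\psi(a_{12})=\psi(a_1)\psi(a_2)$, a negative one satisfies $\psi(a_{12})=\psi(a_2)\psi(a_1)$, and $u_1,u_2$ do not commute.

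Hence $\gamma\theta'\gamma^{-1}=(u_1,u_2,z'')$, where $z^{-1}z''$ centralizes both $u_1$ and $u_2$. By (S2), $z''=z$.

Finally, corresponding occurrences occupy the same position in the word $R$. So $g=R^nw(\theta)$ and $g'=R'^{\,n'}w(\theta')$ for one prefix word $w$ and some integers $n,n'$. Substituting $\theta'=\gamma^{-1}\theta\gamma$ in $g'=g\gamma$ gives $\gamma=R^{n'-n}$. ∎

Now let $e$ stabilize $Y_R$, and apply the lemma to $\theta'=e^{-1}\theta e$. Then $e\gamma^{-1}$ centralizes $u_1$ and $u_2$, so it is trivial. Thus
$$\operatorname{Stab}(Y_R)=\langle R\rangle.\tag{6.4}$$

### 6.5. The quotient

Let $Z$ be $\dot X$ rescaled by $\kappa$, and let
$$\mathcal Q=\{(\langle R(\theta)\rangle,Y_{R(\theta)}):\theta\text{ ripe}\}.$$
By Lemma 6.3, (6.3) and the choice of $\kappa$ and $m$, the small cancellation theorem applies. Let $\dot Z$ be the cone-off, and let $K$ be the subgroup generated by these relators. Then $K\le\ker\pi$. We show that $\bar\Gamma=\Gamma/K$, acting on $\bar Z=\dot Z/K$, is the required stage.

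**Local lifts.** By (6.4), the stabilizers of the apices of $\dot Z$ lie in $K$. So every $\bar g\ne1$ moves the image of every such apex by at least $2\rho$.

Let $x\in\dot Z$, and suppose $\bar g\ne1$ moves $\bar x$ by less than $\rho/100$. Then $x$ is farther than $\rho/2$ from all apices, so nontrivial elements of $K$ move it by at least $\rho/5$. Hence $\bar g$ has a unique preimage moving $x$ by less than $\rho/10$. Call it the *lift of $\bar g$ at $x$*. It moves $x$ by exactly $|\bar g|_{\bar x}$. The lift of $1$ is defined to be $1$. By uniqueness, lifts at $x$ respect products whenever all three lifts are defined.

**(P3)** *Given $x\in\dot Z$ and $\bar y\in\bar Z$, there is a preimage $y$ of $\bar y$ such that every element moving $\bar x$ and $\bar y$ by at most $\rho/200$ has the same lift at $x$ and at $y$.*

To see this, choose a preimage $y$ and a path from $x$ to $y$ of length at most $d(\bar x,\bar y)+\delta_1$. Its image is a segment. By (H1), the lift is defined at every point of the path. By uniqueness, it is locally constant along the path.

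**(P4)** *A subgroup of $\bar\Gamma$ moving $\bar x$ by $O(\delta_1)$ lifts at $x$ isomorphically to a subgroup of $\Gamma$ with bounded orbits in $Z$.*

Indeed, the lifted subgroup meets $K$ trivially. If it is nontrivial, it therefore fixes no apex of $\dot Z$, and (P1) applies.

**Verification of (S1).** Let $d(\bar x,\bar y)\ge T+4\rho$. By (P3) and (P2), the elements moving both points by at most $100\delta_1$ have distinct lifts that move two points of $Z$, at distance at least $T$, by at most $D$. By Lemma 6.2 and (H5), for a suitable $T$ there are at most $N_2$ such elements. Put $L_2=T+4\rho$. These constants depend only on the absolute constants of Section 5 and the choices 1–3 of §6.2.

**Verification of (S2).** By (H2) and (P4), every subgroup of $\bar\Gamma$ with bounded orbits embeds in $\Gamma$. In particular, $\bar\Gamma$ is torsion-free. Centralizers of loxodromics are cyclic by (H5). The centralizer of a nontrivial elliptic element has bounded orbits by Lemma 5.1(b). It therefore embeds in $\Gamma$, and since its center is nontrivial, it is cyclic.

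**Verification of (S3).** Suppose $\bar\theta=(\bar u_1,\bar u_2,\bar z)$ is pending and all its letters are elliptic. By (H2), they move some point $\bar x$ by $O(\delta_1)$. Fix a preimage $x$. Let $u_i$ and $q_i$ be the lifts at $x$ of $\bar u_i$ and $\bar q_i=\bar z\bar u_i\bar z^{-1}$.

The elements $\bar q_i$ also move $\bar z\bar x$ by $O(\delta_1)$. By (P3), there is a preimage $z$ of $\bar z$ such that $q_i$ is the lift of $\bar q_i$ at $zx$, for $i=1,2$. But $zu_iz^{-1}$ is also that lift. So $q_i=zu_iz^{-1}$. The letters of $\theta=(u_1,u_2,z)$ are therefore the lifts at $x$ of the letters of $\bar\theta$.

For each letter $\bar a$, choose $\bar y$ whose $\langle\bar a\rangle$-orbit has diameter $O(\delta_1)$. By (P3) and (P4), the lift of $\bar a$ at $x$ is elliptic on $Z$, and hence on $\dot X$. Also $\theta$ is pending, because $\bar\theta$ is. So $\theta$ is ripe and $R(\theta)\in K$. This contradicts $R(\bar\theta)\ne1$.

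**The remaining assertions.** The natural map from the original space to $\bar Z$ is equivariant and $\lambda\kappa$-Lipschitz. So stable lengths are at least halved.

Let $g\ne1$ have $\ell(g)\le200\delta_1$ in the original space. After rescaling, $\ell(g)\le\varepsilon$, so $g$ is elliptic on $\dot X$. By (H2), it moves a point of $Z$ by $O(\delta_0)<\rho/5$. That point is at distance at least $\rho$ from the apices of $\dot Z$. Hence $g\notin K$.

This proves Proposition 6.1, and with it Theorems D and B. ∎

## References

[B] B. Bowditch, *Tight geodesics in the curve complex*, Invent. Math. 171 (2008).

[BF] E. Breuillard, K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, Ann. Inst. Fourier 71 (2021); arXiv:1804.00748.

[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, 1990.

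[C1] R. Coulon, *On the geometry of Burnside quotients of torsion free hyperbolic groups*, Internat. J. Algebra Comput. 24 (2014); arXiv:1302.6933.

[C2] R. Coulon, *Partial periodic quotients of groups acting on a hyperbolic space*, Ann. Inst. Fourier 66 (2016), 1773–1857.

[CS] R. Coulon, Z. Sela, *Equations in Burnside groups*, arXiv:2112.07409.

[DG] T. Delzant, M. Gromov, *Courbure mésoscopique et théorie de la toute petite simplification*, J. Topol. 1 (2008).

[DGO] F. Dahmani, V. Guirardel, D. Osin, *Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces*, Mem. Amer. Math. Soc. 245 (2017).

[FS] I. Farah, S. Solecki, *Borel subgroups of Polish groups*, Adv. Math. 199 (2006), 499–541.

[Hj] G. Hjorth, *Subgroups of abelian Polish groups*, in Set Theory, Trends Math., Birkhäuser, 2006.

[HKL] G. Hjorth, A. Kechris, A. Louveau, *Borel equivalence relations induced by actions of the symmetric group*, Ann. Pure Appl. Logic 92 (1998).

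[K] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[L] M. Lupini, *Complexity classes of Polish subgroups*, arXiv:2202.01965, version of 25 November 2026.

[O] A. Yu. Ol'shanskii, *Geometry of Defining Relations in Groups*, Kluwer, 1991.

[So] S. Solecki, *Polish group topologies*, in Sets and Proofs, London Math. Soc. Lecture Note Ser. 258, 1999.

[Z] E. Zelmanov, *On periodic compact groups*, Israel J. Math. 77 (1992).
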